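\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\g{\mathfrak{g}}
\def\LL{\mathfrak{L}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\title{Infinite log-concavity and the KNS conjecture in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In types $E_6$, $E_7$ and $E_8$, at every node $i$ and every level $\ell$, we prove that the quantum dimensions $Q^{(i)}_0,\dots,Q^{(i)}_\ell$ of the Kirillov-Reshetikhin modules form an infinitely log-concave sequence. This proves a conjecture of Gleitz and extends it to all nodes. It strengthens the positivity and unimodality predicted by Kuniba, Nakanishi and Suzuki.
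\end{abstract}

\section{Introduction}

Let $I$ be the set of nodes of a Dynkin diagram of type $E$, and let $\ell\ge1$. The $\ell$-restricted $Q$-system is
\begin{equation}\label{Qsys}
\bigl(Q_k^{(i)}\bigr)^2=Q_{k-1}^{(i)}Q_{k+1}^{(i)}+\prod_{j\sim i}Q_k^{(j)},\qquad
Q_0^{(i)}=Q_\ell^{(i)}=1,\qquad(i\in I,\ 0<k<\ell).
\end{equation}
It has exactly one positive solution (see \cite{L1}). Kuniba, Nakanishi and Suzuki \cite{KNS} conjectured, for every simple Lie algebra, that this solution consists of quantum dimensions of Kirillov-Reshetikhin modules. Lee \cite{L1,L2} proved this in the classical types. Gleitz \cite{G} proved it in type $E_6$. In types $E_7$ and $E_8$ she showed that the quantum dimensions solve (\ref{Qsys}), and that they are positive at some of the nodes.

Gleitz also observed that positivity is a question of iterated log-concavity. Let $\LL$ be the operator
\[
(\LL a)_k=a_k^2-a_{k-1}a_{k+1},
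\]
where sequences are extended by zero. Then (\ref{Qsys}) reads $\LL Q^{(i)}=\prod_{j\sim i}Q^{(j)}$. A sequence is \emph{infinitely log-concave} if all its iterates under $\LL$ are non-negative. Gleitz conjectured that the sequences governing positivity in types $E_7$ and $E_8$ have this property, and stated this explicitly for $Q^{(7)}$ in type $E_7$. In this paper we prove that $Q^{(i)}$ is infinitely log-concave for every node and every level in type $E$ (Theorem~\ref{main}). The positivity left open in \cite{G} is obtained along the way.

Positivity of the solution of (\ref{Qsys}) accounts for two iterations of $\LL$, and the standard tools do not give the others. Br\"and\'en's real-rootedness criterion \cite{Br} fails for $Q^{(7)}$ at $\ell=12$, see \cite[\S3.6]{G}. The criterion of McNamara and Sagan \cite{MS} needs the ratios $a_k^2/a_{k-1}a_{k+1}$ to be at least $(3+\sqrt5)/2$, and the number of iterations required to reach this value is unbounded as $\ell$ grows.

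Our proof uses (i) closed formulas at the ends of the diagram, derived from Chari's characters, (ii) a maximum principle, which deals with small $k$ and small $\ell$, and (iii) majorant series in $\tan^2(\pi(\ell/2-k)/(\ell+h))$, which give bounds on the iterates that do not depend on $\ell$. What remains is a finite list of numerical inequalities, recorded in Appendix~A.

Analytic estimates for the iterates of $\LL$ have been used recently for other sequences by Liu and Mao \cite{LM} and by Xie, Zhang and Zhang \cite{XZZ}. Our positivity argument rests on the realization of $Q$-systems by generalized minors, for which see Williams \cite{W} and Francone and Leclerc \cite[\S2.3]{FL}. Its central step is close to Mizuno's description of fusion rings through Steinberg's cross-section \cite{Mi}.

\section{Statement of the KNS conjecture and of the main results}

\subsection{Simple Lie algebras and Kirillov-Reshetikhin modules}

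Let $\g$ be of type $E_6$, $E_7$ or $E_8$, with nodes numbered as in Bourbaki. We write $C=(c_{ij})$ for the Cartan matrix, $\varpi_i$ for the fundamental weights, $\rho$ for their sum, $\theta$ for the highest root, and $h=12,18,30$ for the Coxeter number. Put $l=\ell+h$, $\gamma=\pi/l$ and
\[
[u]=\frac{\sin\gamma u}{\gamma},\qquad
d(\lambda)=\prod_{\beta>0}\frac{[(\lambda+\rho\mid\beta)]}{[(\rho\mid\beta)]}.
\]
Let $W_k^{(i)}$ be the Kirillov-Reshetikhin module of highest weight $k\varpi_i$. Its quantum dimension $Q_k^{(i)}$ is obtained from its character by replacing each irreducible character $\chi(\lambda)$ by $d(\lambda)$. By \cite{N}, the characters of the $W^{(i)}_k$ satisfy the recursion in (\ref{Qsys}) for all $k\ge1$. By \emph{level $\infty$} we mean the limit $\gamma=0$, where $Q_k^{(i)}=\dim W_k^{(i)}$.

\subsection{The KNS conjecture}

The conjecture \cite[Conjecture 14.2]{KNS} asserts that $(Q^{(i)}_k)_{0\le k\le\ell}$ solves (\ref{Qsys}), that $Q_k^{(i)}=0$ for $\ell<k<l$, and that each sequence $Q^{(i)}=(Q^{(i)}_k)_{0\le k\le \ell}$ is positive, symmetric, and strictly increasing for $k\le\lfloor\ell/2\rfloor$. The first two assertions are proved for all three types in \cite[Theorem 2.2]{G}, and we shall use the first.

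\subsection{Main result}

\begin{theorem}\label{main}
Let $\g$ be of type $E_6$, $E_7$ or $E_8$. For every $\ell\ge1$, every $i\in I$ and every $n\ge0$,
\[
\bigl(\LL^nQ^{(i)}\bigr)_k>0,\qquad(0\le k\le\ell).
\]
Moreover, each sequence $\LL^nQ^{(i)}$ is invariant under $k\mapsto\ell-k$ and strictly increasing for $0\le k\le\lfloor\ell/2\rfloor$.
\end{theorem}

The case $n=0$ completes the KNS conjecture in type $E$. Letting $\ell\to\infty$ with $n$ and $k$ fixed, we get:

\begin{corollary}
In type $E$, the sequence $(\dim W_k^{(i)})_{k\ge0}$ is infinitely log-concave for every $i\in I$.
\end{corollary}

\begin{remark}
The theorem is not a formal property of $Q$-systems. In type $A_1$ at level $2$ one has $\LL^3(1,\sqrt2,1)=(1,-1,1)$. We do not treat the classical types here.
\end{remark}

\section{Proofs}

We put $H=h/2$ and $x=k+H$, and regard functions of $x$ also as functions of $k$. We denote by $o$ the node with $\varpi_o=\theta$, so $o=2,1,8$ in types $E_6,E_7,E_8$. The case $\ell=1$ is trivial, so we assume $\ell\ge2$.

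\subsection{Formulas for quantum dimensions}\label{formulas}

Put $X_r=[x-r][x+r]=[x]^2-[r]^2$. For $b\in\frac12\N$ put $\Pi_b=[x-b][x-b+1]\cdots[x+b]$, and let $\Pi_{-1/2}=1$. The sign $\propto$ means equality up to a nonzero factor independent of $k$.

By Chari \cite{Ch}, $Q_k^{(i)}=d(k\varpi_i)$ at a minuscule node. Hence
\begin{equation}\label{minus}
Q^{(1)}\propto\Pi_5\Pi_2\quad\text{in type }E_6,\qquad
Q^{(7)}\propto\Pi_8\Pi_4\Pi_0\quad\text{in type }E_7.
\end{equation}
She also proved that $W_k^{(o)}$ has character $\sum_{r\le k}\chi(r\theta)$, and that in type $E_8$ the module $W^{(1)}_k$ has character $\sum_{r+s\le k}\chi(r\varpi_1+s\varpi_8)$.

\begin{lemma}\label{adj}
Let $(b_1,b_2,b_3)=(5,3,2)$, $(8,5,3)$, $(14,9,5)$ in types $E_6$, $E_7$, $E_8$. Then
\[
Q^{(o)}\propto\frac{\Pi_{b_1}\Pi_{b_2}\Pi_{b_3}}{\Pi_0}\,F,\qquad
F=\sum_{j=0}^{b_3}(-1)^j\prod_{n=1}^j\frac{\kappa_n}{X_n},\qquad
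\kappa_n=\frac{\prod_{r=1}^3[b_r+1-n]}{[h-1-n]}.
\]
\end{lemma}

\begin{proof}
Weyl's formula gives $d(k\theta)\propto R(x-\frac12)$, where $R=[2x]\prod_r\Pi_{b_r-1/2}$. We use the elementary identity
\[
\prod_{r=1}^4[x+w_r]-\prod_{r=1}^4[x-w_r]
=[2x]\Bigl([w_1+\dots+w_4]X_{w_4}+\prod_{r=1}^3[w_r+w_4]\Bigr)
\]
with $w_r=b_r+\frac12$ for $r\le3$ and $w_4=-j-\frac12$. For $U_j=\Pi_{b_1}\Pi_{b_2}\Pi_{b_3}/\Pi_j$ it gives
\[
U_j(x+\tfrac12)-U_j(x-\tfrac12)=R\Bigl(\frac{[h-1-j]}{\Pi_{j-1/2}}+\frac{[h-2-j]\,\kappa_{j+1}}{\Pi_{j+1/2}}\Bigr).
\]
Since $\kappa_{b_3+1}=0$, the same difference for $\sum_j(-1)^j\kappa_1\cdots\kappa_jU_j$ telescopes to $[h-1]R$. This sum vanishes at $k=-1$, which proves the lemma.
\end{proof}

Put $(u)_n=[u][u+1]\cdots[u+n-1]$ and $\lambda_n=[6+n](12)_n/([6](1)_n)$.

\begin{lemma}\label{one}
In type $E_8$, for $l\ge63$,
\[
Q^{(1)}\propto\Pi_{14}\Pi_{11}\Pi_8\Pi_5\,\frac{\Pi_9\Pi_3}{\Pi_6\Pi_0}\,F_1,\qquad
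F_1=\sum_{0\le i\le j\le3}(-1)^{i+j}\lambda_{j-i}\,u_1\cdots u_i\,v_1\cdots v_j,
\]
where
\[
u_n=\frac{[10-n][12-n][15-n]}{[23-n]\,X_n},\qquad
v_n=\frac{[4-n][6-n][9-n]}{[17-n]\,X_{6+n}}.
\]
\end{lemma}

\begin{proof}
For a partition $\mu=(\mu_1,\mu_2)$ put $(u)_\mu=(u)_{\mu_1}(u-6)_{\mu_2}$. Several arguments denote a product. Let
\[
V_\alpha(\mu)=\lambda_{\mu_1-\mu_2}
\frac{[\alpha+2\mu_1][\alpha-12+2\mu_2][\alpha-6+|\mu|]\,(\alpha)_{|\mu|}\,(\alpha-6)_\mu}
{[\alpha][\alpha-12][\alpha-6]\,(\alpha-11)_{|\mu|}\,(7)_\mu}.
\]
We use Rains' multivariate Watson transformation \cite[\S4]{R}, for two rows, with $q=\exp(2\sqrt{-1}\gamma)$ and $t=q^6$. Writing $\bar w=\alpha+1-w$, it reads
\begin{multline*}
\sum_{\mu_1\le n}V_\alpha(\mu)\frac{(-n,w_1,w_2,w_3,w_4)_\mu}{(\alpha+1+n,\bar w_1,\bar w_2,\bar w_3,\bar w_4)_\mu}\\
=\frac{(\alpha+1,\bar w_3-w_4)_{(n,n)}}{(\bar w_3,\bar w_4)_{(n,n)}}
\sum_{\mu_1\le n}\lambda_{\mu_1-\mu_2}\frac{(-n,\bar w_1-w_2,w_3,w_4)_\mu}{(7,\bar w_1,\bar w_2,w_3+w_4+6-n-\alpha)_\mu}.
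\end{multline*}
By Weyl's formula,
\[
d(\mu_2\varpi_1+(\mu_1-\mu_2)\varpi_8)=V_{29}(\mu)\,(18,20)_\mu/(12,10)_\mu .
\]
So $Q^{(1)}_k$ is the left-hand side for $n=k$, $\alpha=29$, $w=(18,15,20,30+k)$. This gives
\[
Q^{(1)}\propto\Pi_{14}\Pi_{11}\Pi_8\Pi_5\sum_{\mu_1\le3}\lambda_{\mu_1-\mu_2}\frac{(-3,15-x,20,15+x)_\mu}{(7,12,15,27)_\mu}.
\]
The same sum occurs on the right for $n=3$, $\alpha=x+11$, $w=(x,x-3,20,x+15)$. Exchange $w_2$ and $w_4$. The left-hand side does not change, and the prefactor changes by a constant. The sum is therefore proportional to
\[
\sum_{\mu_1\le3}\lambda_{\mu_1-\mu_2}\,(20,x-3,-x-3)_\mu/(7,9,12)_\mu .
\]
It remains to put $\mu=(3-i,3-j)$ and to factor out the term $\mu=(3,3)$.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{pos}
The numbers $Q_k^{(i)}$, $0\le k\le\ell$, form the positive solution of (\ref{Qsys}).
\end{proposition}

\begin{proof}
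Let $P$ be the positive solution. We first show that $P_1^{(o)}\le Q_1^{(o)}$.

\textbf{(a)} Let $G$ be the simply connected group of $\g$, with unipotent subgroups $N,N^-$ and root subgroups $G_i\cong SL_2$. Let $m_i$ be the principal generalized minor of weight $\varpi_i$. It is invariant under $G_j$ on both sides if $j\ne i$. In (a) and (b) we number the nodes $1,\dots,r$ in a bipartite order, so that $(s_1\cdots s_r)^H$ is a reduced word for $w_0$. Let
\[
g_i=\begin{pmatrix}z_i&-1\\1&0\end{pmatrix}\in G_i,\qquad g=g_1\cdots g_r,\qquad q_k^{(i)}=m_i(g^k).
\]
As in \cite[\S2.3]{FL}, the $q^{(i)}_k$ satisfy the recursion (\ref{Qsys}), with $q_0^{(i)}=1$ and $q_1^{(i)}=z_i$. We recall the reason. The elements
\[
u_j=(g_1\cdots g_j)^{-1}g^k(g_1\cdots g_j)=(g_{j+1}\cdots g_r)g^k(g_{j+1}\cdots g_r)^{-1}
\]
all have the same principal minors. Also $q_{k+1}^{(i)}=m_i(u_{i-1}g_i)$ and $q^{(i)}_{k-1}=m_i(g_i^{-1}u_{i-1})$. So $(\LL q^{(i)})_k$ is the determinant of the block of $u_{i-1}$ on the weights $\varpi_i,s_i\varpi_i$. By \cite[Theorem 1.17]{FZ} this equals $\prod_{j\sim i}m_j(u_{i-1})$.

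Take for $z_i$ the character of $W_1^{(i)}$ at a generic point $t$ of the torus. Then $q^{(o)}_k-q^{(o)}_{k-1}=\chi(k\theta)(t)$. By Weyl's formula, this is a combination of all the $\beta(t)^k$, for $\beta$ a root, with nonzero coefficients. It is also a matrix coefficient of $(\mathrm{Ad}\,g)^k$. So the distinct numbers $\beta(t)\neq1$ are eigenvalues of $\mathrm{Ad}\,g$, and the remaining $r$ eigenvalues are $1$. By density, $\mathrm{tr}\,\mathrm{Ad}\,g=z_o-1$ for all $z$.

\textbf{(b)} Now take $z_i=P_1^{(i)}$ and $k=\ell$. Then $q_\ell^{(i)}=1$ and $q_{\ell+1}^{(i)}=0$ for all $i$. So $u_j=n_j^-n_j$ with $n_j^-\in N^-$ and $n_j\in N$. Since $u_{j-1}g_j=g_ju_j$, we have
\[
g_j':=n_{j-1}g_jn_j^{-1}=(n^-_{j-1})^{-1}g_jn_j^-\in NG_jN\cap N^-G_jN^-=G_j.
\]
The lower left entry of $g'_j$ is $1$, because $g'_j\in Ng_jN$. Its upper left entry is $m_j(u_{j-1}g_j)=0$. Thus $g_j$ has the form $x_j(\cdot)\bar s_j$ and $g_j'$ has the form $\bar s_jx_j(\cdot)$, where $x_j$ is the root subgroup of $\alpha_j$. Multiplying along the reduced word gives $g^H\in N\bar w_0$ and $n_0g^Hn_0^{-1}\in\bar w_0N$. Hence
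\[
g^l=g^Hn_0^-n_0g^H\in N\bar w_0N^-\bar w_0N=\bar w_0^2N.
\]
Here $\bar w_0^2$ is central. An element of $N$ commuting with $g^H$ lies in $N^-$, so it is trivial. Therefore $g^l$ is central.

By \cite{St}, $g$ is regular. So it is conjugate to $\exp(2\pi\sqrt{-1}(\mu+\rho)/l)$ for a dominant weight $\mu$ with $(\mu\mid\theta)\le\ell$. By the Verlinde formula \cite[Ch.~16]{FMS}, $\mathrm{tr}\,\mathrm{Ad}\,g$ is an eigenvalue of the level $\ell$ fusion matrix of $\theta$. This matrix is non-negative and has the positive eigenvector $(d(\lambda))_\lambda$, with eigenvalue $d(\theta)$. Hence $P_1^{(o)}\le1+d(\theta)=Q_1^{(o)}$.

\textbf{(c)} Let $f_i=(\varpi_i\mid\rho)>0$, so that $\sum_jc_{ij}f_j=1$. Let $M\ge1$ be minimal such that $|Q_k^{(i)}|\le M^{f_i}P_k^{(i)}$ for all $i,k$. If $M>1$, equality holds at some $(i,k)$ with $0<k<\ell$. Since $Q$ solves (\ref{Qsys}), we get
\[
(P_k^{(i)})^2\le P_{k-1}^{(i)}P_{k+1}^{(i)}+M^{-1}\prod_{j\sim i}P_k^{(j)},
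\]
which is false. So $|Q|\le P$, with equality at $(o,1)$ by (b).

Wherever equality holds and $0<k<\ell$, both terms on the right of (\ref{Qsys}) must be the same for $Q$ and $P$. So equality spreads to all $(i,k)$, and all these terms are positive. In particular the signs of the $Q_1^{(i)}$ define a vector in the kernel of $C$ modulo $2$. This kernel is zero in types $E_6$ and $E_8$. In type $E_7$ its nonzero vector has support $\{2,5,7\}$, whereas $Q_1^{(7)}>0$. Hence all $Q_1^{(i)}$ are positive, and $Q=P$.
\end{proof}

By uniqueness, $Q^{(i)}$ is symmetric, and so are its iterates. A positive, symmetric, strictly log-concave sequence increases strictly on its first half. So it remains to prove the first assertion of Theorem~\ref{main}.

\subsection{Log-concave sequences}

At an extremal node, $\LL Q^{(i)}$ is the sequence of the neighbouring node. In type $E_6$ we have $Q^{(5)}=Q^{(3)}$. So it is enough to treat the eleven inner nodes listed in Table~1.

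Let $\Delta f(k)=f(k+1)-2f(k)+f(k-1)$, and let $\phi(y)=-\log(1-\exp(-y))$. This function is positive, decreasing and convex for $y>0$. For $0<k<\ell$ put $y_i^{[n]}=-\Delta\log\LL^nQ^{(i)}$ and $y_i=y_i^{[0]}$. We set $\phi(y_i^{[n]})=0$ at $k=0,\ell$. Then $\LL^{n+1}Q^{(i)}$ is positive if and only if $y_i^{[n]}$ is, and in that case
\begin{equation}\label{iter}
y_i^{[n+1]}=2y_i^{[n]}+\Delta\phi(y_i^{[n]}).
\end{equation}
By Proposition~\ref{pos}, $y_i>0$ and
\begin{equation}\label{Ysys}
y_i^{[1]}=2y_i+\Delta\phi(y_i)=\sum_{j\sim i}y_j .
\end{equation}

We prove $y_i^{[n]}>0$ by induction on $n$. Every statement about $y_i^{[n]}$ is thus made under the assumption that the earlier iterates are positive at all points. Let
\[
\tau=\log\tfrac{3+\sqrt5}2=0.9624\dots
\]
If $y_i^{[n]}(k)\ge\tau$, then (\ref{iter}) gives $y_i^{[n+1]}(k)\ge2\tau-2\phi(\tau)=\tau$. Call $k$ \emph{safe} if the iterates at $k$ are positive until one of them is at least $\tau$. It suffices to show that every integer $k$ with $1\le k\le\ell/2$ is safe. This is the criterion of \cite{MS}, in the pointwise form of \cite[Lemma 5.1]{LM}.

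\begin{lemma}\label{mono}
The number $y_i(k)$ is a non-increasing function of the level $\ell\in\{k+1,\dots,\infty\}$. At a fixed level, it is a non-increasing function of $k\le\ell/2$. The same holds for $y_i^{[1]}(k)$.
\end{lemma}

\begin{proof}
Let $y'$ be a second positive solution of (\ref{Ysys}) on an interval. Put $\delta_i=\phi(y_i)-\phi(y_i')$ and $z_i=y_i'-y_i$. These have the same sign, and $\Delta\delta_i=\sum_jc_{ij}z_j$. Considering the cases $\delta_i>0$ and $\delta_i\le0$, we see that the positive parts satisfy
\begin{equation}\label{kato}
\Delta\delta_i^+\ge\sum_jc_{ij}z_j^+.
\end{equation}
So $\sum_if_i\delta_i^+$ is convex. If it vanishes at both ends of the interval, then $y\ge y'$.

For the first claim, take the interval $[0,\ell]$ and the solution $y'$ of a higher level. For the second, take $y'(k)=y(k+1)$ on $[0,n]$, where $n=\lfloor\ell/2\rfloor$. If $\ell$ is odd, then $\delta_i(n)=0$. If $\ell$ is even, then $\delta_i(n)=-\delta_i(n-1)$, so (\ref{kato}) remains true when $\delta_i^+(n)$ is replaced by $0$. The last claim follows from (\ref{Ysys}).
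\end{proof}

Table~1 attaches integers $\ell_0,D^*,K,a$ to each inner node. They satisfy $\ell_0\ge2(a+3)$. Put
\[
y^*(k)=\frac{D^*}{x^2-m},\qquad m=21,\ 48,\ 134\quad\text{in types }E_6,\ E_7,\ E_8 .
\]
In every case $y^*(K)\ge0.786$.

\begin{lemma}\label{num}
At level $\ell_0$ we have $y_i^{[1]}(\ell_0/2)>0.98$. At level $\infty$ we have $y_i^{[1]}(k)\ge y^*(k)$ for $K\le k\le a+6$.
\end{lemma}

\begin{proof}
These are finitely many explicit numbers. One evaluates $y_j$ at the end of the longest arm by \S\ref{formulas}, and moves along the diagram with (\ref{Ysys}). Node $3$ in types $E_7$ and $E_8$ is reached from node $1$. The two smallest values in the first claim are $1.00\dots$ (type $E_7$, $i=3$) and $1.01\dots$ (type $E_8$, $i=7$).
\end{proof}

If $\ell\le\ell_0$, Lemmas~\ref{mono} and \ref{num} give $y_i^{[1]}>\tau$ everywhere, and we are done. \emph{From now on we assume $\ell>\ell_0$.} In particular $l\ge25$, and
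\begin{equation}\label{ystar}
y_i^{[1]}(k)\ge y^*(k),\qquad(K\le k\le a+6).
\end{equation}

\subsection{Majorant series}

We now let $k$ be real, with $0<x\le l/2$. Put
\[
s=\tfrac\ell2-k,\qquad T=\tan^2\gamma s,\qquad\eta=[x]^{-2}=\gamma^2(1+T),\qquad\omega=x^2\eta\in[1,\pi^2/4].
\]
With $t_r=\tan^2\gamma r$ we have $\eta X_r=\cos^2(\gamma r)(1-t_rT)$.

For a power series $f$ in $T$, let $|f|$ be the series of the absolute values of its coefficients, and let $f^\circ$ be $f$ without its constant term. Write $f\ll g$ if $g-|f|$ has non-negative coefficients. Given a series $E$ and a function $e$, we write $E\prec e$ at a point if the series $\mathsf E=\eta\,|E/\eta|$ converges there and
\begin{equation}\label{prec}
\mathsf E\le\omega e,\qquad\mathsf E^\circ\le e .
\end{equation}
Such relations can be added.

The bounds $e$ will not depend on $\ell$. They are built from $\sigma(u)=-\log(1-u^{-2})$, where we set $\sigma(1)=5/4$ by convention, and from
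\[
B_b=\log\frac{x^2-b^2}{x^2-(b+1)^2},\qquad\Lambda_r=\sigma(x-r)+\sigma(x+r)-2\sigma(x).
\]
Note that $B_0=\sigma(x)$. For an even function $f$ of $x$ let $\wt f(x)=\sum_{n\in\Z}f(x+nl)$. The product formula for the sine gives $\wt\Lambda_r=-\Delta\log(1-t_rT)$ and
\begin{equation}\label{Bint}
\wt B_b=-\Delta\log\Pi_b=\log\frac{X_b}{X_{b+1}}=\eta\int_b^{b+1}\frac{2\tan\gamma r}{\gamma}\,\frac{dr}{1-t_rT}.
\end{equation}

\begin{lemma}\label{maj}
\begin{enumerate}
\item[(i)] If $f\ll g$, then $\Delta f/\eta\ll\Delta g/\eta$. These series converge at $k+1$ if $g$ converges at $k$.
\item[(ii)] If $f$ is $B_b$, $\Delta B_b$ or $\Lambda_r$, then $\wt f\prec f$ to the right of the singularities of $f$.
\item[(iii)] If $|f^\circ|\le M$ at $k=a$, then $\Delta f\prec\frac8{\pi^2}M\sigma(k-a)$ for $k\ge a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from $\Delta=2\sum_{j\ge1}\partial_s^{2j}/(2j)!$ and
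\[
\partial_s^2T^n=2n\eta\bigl((2n-1)T^{n-1}+(2n+1)T^n\bigr).
\]

(ii) By (\ref{Bint}) and (i), $\wt f/\eta$ has non-negative coefficients. The function $f$ is a series in $x^{-2}$ with non-negative coefficients and no constant term. So $x^2f$ decreases, and $\wt f\le x^2f\sum_n(x+nl)^{-2}=\omega f$. Also $f$ is convex, so $\wt f-f$ increases with $x$. Hence $\wt f(x)-\wt f(l/2)\le f(x)$.

(iii) Put $g=k-a$ and $s_a=\ell/2-a=s+g$. We have $|f^\circ|=\sum c_ps^p$ over even $p\ge2$, with $c_p\ge0$ and $\sum c_ps_a^p\le M$. By (i), it suffices to check (\ref{prec}) for $\mathsf E=\Delta s^p$ and $e=\frac8{\pi^2}\sigma(g)s_a^p$.

For $p=2$ we have $\mathsf E=2$. Since $x\ge g$,
\[
\omega\ge(\gamma x)^2=\frac{\pi^2x^2}{4(x+s)^2}\ge\frac{\pi^2g^2}{4s_a^2},
\]
and the claim follows from $\sigma(g)\ge g^{-2}$.

For $p\ge4$, write $\Delta s^p=J+(1-s)_+^p$, where
\[
J=\Delta(s_+^p)=\int_{-1}^1(1-|u|)\,p(p-1)(s+u)_+^{p-2}\,du\ \ge1 .
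\]
On $[0,1]$ we have $p(p-1)t^{p-2}(1-t)^2\le3/4$. For $g>1$ this gives
\[
J\le\tfrac34s_a^p\int_{-1}^1(1-|u|)(g-u)^{-2}du=\tfrac34\sigma(g)s_a^p .
\]
For $g=1$ we have $J\le s_a^p$. In both cases $J\le e$. The constant term of $\mathsf E$ is $2$, so $\mathsf E^\circ\le J$. Finally $\mathsf E=J$ if $s\ge1$, while for $s<1$ we have $\mathsf E\le2J$ and $\omega\ge2$.
\end{proof}

We need two facts about a series $U=\int d\nu(t)/(1-tT)$, where $\nu$ is a probability measure on $[0,t_H]$:
\begin{equation}\label{kal}
|1/U|=2-1/U,\qquad \log U\ll-\log(1-t_HT).
\end{equation}
The first is Kaluza's theorem \cite{Ka}, since the coefficients of $U$ are log-convex. For the second we may assume that $\nu$ has finite support. Then $U=\prod(1-\beta_jT)/\prod(1-\alpha_jT)$, where the $\beta_j$ lie between consecutive atoms $\alpha_j$. So $0\le\sum\alpha_j^n-\sum\beta_j^n\le t_H^n$.

A \emph{model} is a sum $S=\sum_{b<H}n_bB_b$ with $n_b\in\N$. Its \emph{mass} is $D=\sum n_b(2b+1)$, and $D/x^2\le S\le D/(x^2-H^2)$. We write $y\approx(S,e)$ if $y-\wt S\prec e$, and we then put $\eps=x^2e/D$. In all our applications $\eps$ is a decreasing function. By (\ref{Bint}), $\wt S=\mu\eta U$ with $\mu\ge D$ and $U$ as above. Therefore
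\begin{equation}\label{low}
y\ge\omega\,(1-\eps)\,D/x^2 .
\end{equation}

\begin{proposition}\label{step}
Suppose that $y\approx(S,e)$ for $k\ge a$, where $a>0$. Put $A=2x^2/D-1/S$. Suppose that at $k=a$ we have $Ae<1$, $S+e\le3.5$, and
\begin{equation}\label{cdef}
c\ge\frac8{\pi^2}\Bigl(-\log(1-Ae)+\frac e2+\frac{(S+e)^2}{16}\Bigr).
\end{equation}
Then $2y+\Delta\phi(y)\approx(2S,2e+r)$ for $k\ge a+1$, where
\begin{equation}\label{rdef}
r=\sigma(k)+\sigma(k+h)+\tfrac12\Delta S+c\,\sigma(k-a).
\end{equation}
\end{proposition}

\begin{proof}
Let $E=y-\wt S$. We evaluate majorants at $k=a$. By Lemma~\ref{maj}(ii), $U\le x^2S/D$. So (\ref{kal}) gives $|E/\wt S|\le(x^2e/D)(2-1/U)\le Ae<1$. In particular $y>0$. Write
\[
\phi(y)=-\log\wt S-\log(1+E/\wt S)+\psi(y),\qquad
\psi(y)=\frac y2-\sum_{n\ge1}\log\Bigl(1+\frac{y^2}{4\pi^2n^2}\Bigr).
\]
Expand $\psi$ at the constant term $y_0$ of $y$. We have $0<\psi'(y_0)<\frac12$ and $|y^\circ|\le Y:=S+e$. The terms of order at least two contribute at most $\sum_{j\ge2}\sum_{n\ge1}\frac2j(Y/2\pi n)^j$. This sum is less than $0.75$ at $Y=3.5$, so it is at most $Y^2/16$ for $Y\le3.5$. Thus
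\[
\phi(y)=-\log\wt S+\psi'(y_0)\wt S+f,\qquad \tfrac8{\pi^2}|f^\circ|\le c .
\]
By (\ref{kal}) and Lemma~\ref{maj}, we have
\[
\Delta\log\wt S=2\wt B_0+\Delta\log U\prec2B_0+\Lambda_H=\sigma(k)+\sigma(k+h).
\]
Lemma~\ref{maj}(ii) and (iii) bound the other two terms.
\end{proof}

The next lemma deals with all large $k$ at once.

\begin{lemma}\label{tail}
Suppose that $y_i^{[n]}\approx(S,e)$ for $x\ge x_*$. Suppose also that $D\ge\max(450,8H^2,2x_*^2)$ and $\eps(x_*)\le1/3$. Then, at every integer point with $x\ge x_*$, the iterates from the $n$th on are positive until one of them is at least $\tau$.
\end{lemma}

\begin{proof}
Let $x_0=\sqrt{D/2}$, so that $x_0\ge\max(15,2H)$. On $[x_*,x_0]$, (\ref{low}) gives $y_i^{[n]}\ge4/3$. We have
\begin{equation}\label{ind}
\eps(x_0)\le0.4-27/D .
\end{equation}
We show that (\ref{ind}) implies the claim on $[x_0,\sqrt2x_0]$, and that it implies (\ref{ind}) for the next iterate. The lemma then follows by induction.

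At $x_0$ we have $e\le0.8$, $S\le8/3$ and $A\le5/8$. So Proposition~\ref{step} applies there with $c=1.5$. We have $\Delta S\le D\,\Delta(x^2-H^2)^{-1}$. Using $x_0\ge\max(15,2H)$, we find that $x^2(\sigma(k)+\sigma(k+h)+\frac12\Delta S)$ is at most $21$ for $x\ge x_0$, and at most $8$ at $x=\sqrt2x_0$. At the latter point $1.5\,x^2\sigma(x-x_0)\le18$. So the new value of $\eps$ there is at most $\eps(x_0)+26/(2D)\le0.4-27/(2D)$, as required.

Put $u=x/x_0$. By (\ref{low}), $y_i^{[n]}\ge1.2/u^2$, which exceeds $\tau$ for $u\le1.11$. Likewise $y_i^{[n+1]}\ge(2.4-u^2r)/u^2$, and
\[
u^2r\le21/225+1.5\,u^2\sigma(15(u-1)).
\]
The right-hand side is at most $0.94$ for $u\ge1.11$ and at most $0.31$ for $u\ge1.22$. Since $1.46/1.22^2>\tau$ and $2.09/2>\tau$, we get $y_i^{[n+1]}>\tau$ for $1.11\le u\le\sqrt2$.
\end{proof}

\subsection{Reduction to finitely many inequalities}

Fix an inner node, and suppose that $y_i^{[1]}\approx(S^{[1]},e^{[1]})$ for $k\ge\min(K,a)$, with mass $D$. Apply Proposition~\ref{step} three times, at the points $a$, $a+2$, $a+5$, with constants $c_1,c_2,c_3$. If its hypotheses hold, we get $y_i^{[n]}\approx(S^{[n]},e^{[n]})$ for $n\le4$. Let $\eps_n$ be the corresponding functions $\eps$. Define
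\[
Y_n=2^{n-1}y^*\,\frac{1-\eps_n}{1-\eps_1},\qquad
\Theta_n=2Y_n-2\phi(Y_n)+2\phi\Bigl(Y_n+\tfrac54\Delta S^{[n]}+\tfrac12e^{[n]}(k-1)\Bigr),
\]
and, with minima over integers $k$,
\[
M_1=\min_{K<k\le a+1}\Theta_1,\quad M_2=\min_{a+2\le k\le a+3}\Theta_2,\quad
M_3=\min_{a+4\le k\le a+6}Y_3,\quad M_4=\eps_4\big|_{k=a+7}.
\]
None of these quantities depends on $\ell$.

\begin{proposition}\label{crit}
Suppose that $M_1,M_2,M_3\ge\tau$, that $M_4\le1/3$, and that $8D\ge\max(450,8H^2,2(a+7+H)^2)$. Then every $k\le\ell/2$ is safe.
\end{proposition}

\begin{proof}
Let $k\le K$ and $y=y_i^{[1]}(k)$. By Lemma~\ref{mono} and (\ref{ystar}), $y\ge0.786$ and $y_i^{[1]}(k+1)\le y$. So $y_i^{[2]}(k)\ge2y-\phi(y)>\tau$.

Next, the terms added by Proposition~\ref{step} are bounded by $\omega r$. Together with (\ref{low}), this gives
\[
\bigl|2^{1-n}y_i^{[n]}-y_i^{[1]}\bigr|\le\omega\frac D{x^2}(\eps_n-\eps_1)\le y_i^{[1]}\,\frac{\eps_n-\eps_1}{1-\eps_1}.
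\]
By (\ref{ystar}), $y_i^{[n]}\ge Y_n$ at the points occurring in $M_n$, for $n\le3$. The earlier iterates are positive there, because $\eps_n$ increases with $n$. This settles $a+4\le k\le a+6$.

Let $k$ occur in $M_n$ with $n\le2$. Then $k<\ell/2$. The majorant $\mathsf E$ of $y_i^{[n]}-\wt S^{[n]}$ therefore satisfies $\mathsf E(k+1)\le\mathsf E(k)$, so $\Delta\mathsf E(k)\le\mathsf E^\circ(k-1)$. Since $\omega\le5/2$, we get
\[
\Delta y_i^{[n]}(k)\le\tfrac52\Delta S^{[n]}(k)+e^{[n]}(k-1).
\]
As $\phi$ is convex and decreasing, (\ref{iter}) gives $y_i^{[n+1]}(k)\ge\Theta_n(k)\ge\tau$.

Finally, Lemma~\ref{tail}, applied to $y_i^{[4]}$, settles $k\ge a+7$.
\end{proof}

\subsection{Estimates at the ends of the diagram}

We shall use the following remark to bound coefficients uniformly in $\ell$. A quotient $\prod[p_i]/\prod[q_j]$ increases with $\gamma$ if $\sum p_i^{2n}\le\sum q_j^{2n}$ for all $n\ge1$. This holds because $\log(\sin u/u)$ has negative Taylor coefficients.

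By Lemma~\ref{adj},
\[
y_o=\wt S_o+E_o,\qquad S_o=B_{b_1}+B_{b_2}+B_{b_3}-B_0,\qquad E_o=-\Delta\log F .
\]
Each $\kappa_n/X_n$ has non-negative coefficients in $T$, and increases with $\gamma$ for fixed $x$. So $|F-1|$ is bounded by evaluating the terms at the smallest allowed $l$. Lemma~\ref{maj}(iii) then gives $E_o\prec e_o$, with the following data. The last two columns are used in the next lemma.
\[
\begin{array}{c|c|c|c|c|c}
&l\ge&\text{bound on }|F-1|&e_o&(r_1,r_2)&c\\\hline
E_6&25&0.29\text{ at }x=4&0.28\,\sigma(k+2)&(5,3)&0.39\\
E_7&39&0.33\text{ at }x=6&0.33\,\sigma(k+3)&(8,5)&0.24\\
E_8&53&0.465\text{ at }x=10&0.51\,\sigma(k+5)&(13,8)&0.18
\end{array}
\]

\begin{lemma}\label{first}
\begin{enumerate}
\item[(i)] In type $E_7$, for $l\ge33$ and $k\ge1$, we have $y_6\approx(B_8+B_7+B_4+B_3+4B_0,\ \Lambda_7+\Lambda_3)$.
\item[(ii)] Let $j$ be the neighbour of $o$. For $l$ as in the table above and $k\ge2$,
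\[
y_j\approx\Bigl(2B_0+\sum_{n=1}^3(B_{b_n}+B_{b_n-1}),\ \ \Lambda_{r_1}+\Lambda_{r_2}+2e_o+c\,\sigma(k)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $(b_1,b_2,b_3)=(8,4,0)$. Let $S=\sum B_{b_n}$, of mass $D$. Then $\exp\wt S=\prod X_{b_n}/X_{b_n+1}$. By sign changes, the numerator of $\exp\wt S-1$ is proportional to $X_{\xi_1}X_{\xi_2}$, with $b_{n+1}+1\le\xi_n\le b_n$. With the convention $B_{-1}=-B_0$, it follows that
\begin{equation}\label{exact}
2\wt S+\Delta\phi(\wt S)=\sum_{n=1}^3(\wt B_{b_n}+\wt B_{b_n-1})+4\wt B_0+\wt\Lambda_{\xi_1}+\wt\Lambda_{\xi_2}.
\end{equation}
For the triples $(8,4,0)$ and $(14,9,5)$ we even have $\xi_n\le b_n-1$. Indeed, at $x=b_1-1$ and $x=b_2-1$ the product $\prod X_{b_n}/X_{b_n+1}$ contains the factor $[1]/[2]<0.51$, and the other factors together are less than $1.01\cdot7/4$. So the product is less than $1$ there. By Lemma~\ref{maj}, $\wt\Lambda_\xi\prec\Lambda_r$ for $\xi\le r$. With (\ref{minus}), this proves (i).

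For (ii), write $y_o=\wt S+E$, where $E=E_o-\wt B_0\prec e:=e_o+B_0$. Then
\[
\phi(y_o)-\phi(\wt S)=-\log\bigl(1+Z(1-\exp(-E))\bigr),\qquad Z=\frac1{\exp\wt S-1}.
\]
Since the $\xi_n$ interlace the $b_n+1$, we have $\eta Z=1/(\mu U)$ with $U$ as in (\ref{kal}). The inequality $Z\le1/\wt S$ at $T=0$ shows that $\mu\ge D$. Hence $|\eta Z|\le2/D$ at $k=0$. At this point $\omega<1.4$ and $e<0.12$, so
\[
\bigl|Z(1-\exp(-E))\bigr|\le\frac{2H^2}D\,e(1+e)\le0.378,\ 0.250,\ 0.198
\]
in the three types. Lemma~\ref{maj}(iii) gives $\Delta(\phi(y_o)-\phi(\wt S))\prec c\,\sigma(k)$. Now use (\ref{exact}) and $y_j=2y_o+\Delta\phi(y_o)$.
\end{proof}

\begin{lemma}\label{firstone}
In type $E_8$, for $l\ge63$ and $k\ge2$, we have $y_1\approx(S_1,e_1)$ with
\[
S_1=B_{14}+2B_{11}+B_5+B_3,\qquad e_1=B_0+0.6\,\sigma(k).
\]
\end{lemma}

\begin{proof}
We compare $F_1$ with
\[
F_0=\frac{X_{10}X_{11}}{X_7X_8}=1-\frac{[3]([17]+[19])}{X_7}+\frac{[2][3][18][19]}{X_7X_8}.
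\]
By Lemma~\ref{one}, $y_1=\wt S_1-\wt B_0-\Delta\log(F_1/F_0)$.

For $0\le\gamma\le\pi/63$, the two numerators in $F_0$ lie in the intervals from $93.6$ to $108$ and from $1523$ to $2052$. The corresponding terms of $F_1$ are $\lambda_1v_1$ and $\lambda_2v_1v_2$. Their numerators lie between $104$ and $106$, and between $2880$ and $2940$.

Now take $x=15$. Then $X_7\ge139$ and $X_7X_8\ge17426$. The $u_n$, the $v_n$ and $1/F_0$ have non-negative coefficients and increase with $\gamma$. Also $\lambda_1\le14$, $\lambda_2\le104$ and $\lambda_3\le546$. Evaluating at $l=63$, we find that the seven other terms of $F_1$ contribute at most $0.044$, and that $1/F_0\le2.42$. Therefore
\[
|F_1/F_0-1|\le2.42\Bigl(\frac{12.4}{139}+\frac{1417}{17426}+0.044\Bigr)<0.52 .
\]
Lemma~\ref{maj}(iii) finishes the proof.
\end{proof}

It remains to specify $(S^{[1]},e^{[1]})$ at each inner node. Whenever we have an estimate $y_i\approx(S_i,e_i)$, we obtain $(S_i^{[1]},e_i^{[1]})$ from Proposition~\ref{step}, with the point $a_0$ and the constant $c_0$ of Table~1. In every case the assumption $\ell>\ell_0$ implies the bound on $l$ needed in the lemmas used.

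\subsection{Type $E_6$}

\textbf{(a) Node 4:} Lemma~\ref{first}(ii) gives
\[
S_4=B_5+B_4+B_3+2B_2+B_1+2B_0,\qquad e_4=\Lambda_5+\Lambda_3+0.56\,\sigma(k+2)+0.39\,\sigma(k).
\]

\noindent\textbf{(b) Node 3:} By (\ref{minus}) and (\ref{Ysys}), $y_3^{[1]}=y_1+y_4\approx(B_5+B_2+S_4,\ e_4)$.

\medskip
Table~1 shows that Proposition~\ref{crit} applies at both nodes. This proves Theorem~\ref{main} in type $E_6$.

\subsection{Type $E_7$}

\textbf{(a) Nodes 6 and 3:} The pair $(S_6,e_6)$ is given by Lemma~\ref{first}(i). Lemma~\ref{first}(ii) gives
\[
S_3=B_8+B_7+B_5+B_4+B_3+B_2+2B_0,\qquad e_3=\Lambda_8+\Lambda_5+0.66\,\sigma(k+3)+0.24\,\sigma(k).
\]

\noindent\textbf{(b) Node 4:} We have $y_4=y_3^{[1]}-y_o$. The bound $e_3^{[1]}$ was obtained by adding bounds for several terms. One of these terms is $4E_o$, and it was bounded by $4e_o$. In $y_4$ it is replaced by $3E_o$. So we may take
\[
S_4=2S_3-S_o,\qquad e_4=e_3^{[1]}-e_o .
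\]
Note that $S_4$ is a model.

\medskip\noindent\textbf{(c) Node 5:} By (\ref{Ysys}), $y_5^{[1]}\approx(S_4+S_6,\ e_4+e_6)$.

\medskip
Table~1 shows that Proposition~\ref{crit} applies at these four nodes. This proves Theorem~\ref{main} in type $E_7$. Node $6$ gives Gleitz's conjecture on $Q^{(7)}$.

\subsection{Type $E_8$}

\textbf{(a) Nodes 7 and 6:} Lemma~\ref{first}(ii) gives
\[
S_7=B_{14}+B_{13}+B_9+B_8+B_5+B_4+2B_0,\qquad e_7=\Lambda_{13}+\Lambda_8+1.02\,\sigma(k+5)+0.18\,\sigma(k).
\]
As for node $4$ of $E_7$, we take $S_6=2S_7-S_o$ and $e_6=e_7^{[1]}-e_o$.

\medskip\noindent\textbf{(b) Nodes 3 and 4:} Apply Proposition~\ref{step} to the estimate of Lemma~\ref{firstone} at $k=4$. The right-hand side of (\ref{cdef}) is less than $0.25$ there, so
\[
S_3=2S_1,\qquad e_3=2e_1+\sigma(k)+\sigma(k+30)+\tfrac12\Delta S_1+0.25\,\sigma(k-4).
\]
From $y_4=y_3^{[1]}-y_1$ we get, in the same way as before, $S_4=3S_1$ and $e_4=e_3^{[1]}-e_1$.

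\medskip\noindent\textbf{(c) Node 5:} By (\ref{Ysys}), $y_5^{[1]}\approx(S_4+S_6,\ e_4+e_6)$.

\medskip
Table~1 shows that Proposition~\ref{crit} applies at these five nodes. The proof of Theorem~\ref{main} is complete.

\appendix
\section*{Appendix A: Numerical data}

In Table~1, $D$ is the mass of $S^{[1]}$. The constants $c_0,c_1,c_2,c_3$ satisfy (\ref{cdef}) at the points $a_0$, $a$, $a+2$, $a+5$. At each of these points $Ae<0.55$ and $S+e<3$. Each constant is used exactly as printed in the next application of (\ref{rdef}). The columns $M_1,M_2,M_3$ contain lower bounds, and the column $M_4$ contains upper bounds. In the first row, the range of $k$ defining $M_1$ is empty.

\[
\setlength{\arraycolsep}{4pt}
\begin{array}{|cc|cccc|cc|cccc|cccc|}\hline
&i&\ell_0&D^*&K&D&a_0&c_0&a&c_1&c_2&c_3&M_1&M_2&M_3&M_4\\\hline
E_6&3&12&58&3&58&-&-&2&.63&.85&.61&-&1.5&1.1&.28\\
&4&16&82&5&84&2&.76&5&.58&.81&.65&1.0&1.0&1.0&.33\\\hline
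E_7&3&20&130&5&132&3&.39&5&.70&.89&.68&1.1&1.1&1.2&.28\\
&4&22&190&8&196&6&.50&8&.80&.98&.79&1.0&1.0&1.3&.31\\
&5&20&148&6&150&-&-&6&.39&.56&.53&1.2&1.7&1.3&.22\\
&6&14&102&4&104&1&.46&4&.54&.78&.59&1.1&1.1&1.1&.27\\\hline
E_8&3&32&362&9&372&7&.33&10&.34&.51&.55&1.1&1.8&1.6&.19\\
&4&32&538&13&558&10&.39&13&.38&.58&.72&1.3&2.2&1.9&.21\\
&5&32&438&11&449&-&-&11&.30&.49&.61&1.3&2.1&1.8&.19\\
&6&24&334&8&340&6&.59&9&.55&.79&.72&1.1&1.4&1.5&.26\\
&7&22&226&5&228&3&.39&6&.46&.71&.60&1.0&1.3&1.3&.24\\\hline
\end{array}
\]
\centerline{Table 1: Parameters and bounds at the inner nodes.}

\bigskip
The tightest case is node $4$ of $E_6$. Table~2 gives its intermediate values, rounded to three decimals. They yield $\Theta_1(6)\approx1.03$, $\Theta_2(7)\approx1.02$, $Y_3(11)\approx1.06$ and $\eps_4(12)\approx0.32$, which are the values of $M_1,\dots,M_4$.

\[
\setlength{\arraycolsep}{4pt}
\begin{array}{|c|ccccccccccc|}\hline
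k&2&3&4&5&6&7&8&9&10&11&12\\\hline
S_4&.929&.667&.510&.405&.331&.276&.234&.202&.176&.154&.137\\
e_4&.258&.124&.073&.047&.033&.024&.018&.014&.011&.009&.008\\
e^{[1]}&&&&.244&.156&.109&.081&.062&.049&.040&.033\\
e^{[2]}&&&&&1.087&.421&.257&.183&.140&.111&.090\\
e^{[3]}&&&&&&&&.627&.396&.291&.228\\
e^{[4]}&&&&&&&&&&&.663\\\hline
\end{array}
\]
\centerline{Table 2: Node $4$ in type $E_6$.}

\end{document}
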